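\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gd}{g_{\rm D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Unitarity and causality limit magnetic-monopole collider production cross sections\\ to all orders in the magnetic charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-loop resummation has recently been argued to justify the tree-level Drell--Yan and photon-fusion cross sections used in searches for spin-$1/2$ magnetic monopoles (MMs), with higher orders and other spins left open. We treat all orders and all spins, and reach the opposite conclusion. Under the standard analyticity assumptions on light-by-light scattering in the theory of photons and MMs, the inclusive photon-fusion cross section, summed over \emph{all} partial waves, obeys $\av{s\sigma}\le\pi(18+20\delta/3)$. The brackets denote an average with weight $ds/s^4$ above the pair threshold, and $\delta$ measures the absorption below threshold in a single partial wave, of spin and helicity two. The bound has the same form for every charge, spin and magnetic moment. We show that photon rescattering of Euler--Heisenberg size gives $\delta<3$. The tree-level average for a spin-$1/2$ MM with $n$ Dirac charges is then too large by a factor of at least $92\,n^4$; attaining it would require $1+\delta>5.7\times10^4\,n^8$. We give a closed-form ceiling for an arbitrary photon luminosity, a bound on virtual-MM effects, and a coupled-channel bound which tree-level spin-$1/2$ Drell--Yan production violates for $n\ge2$. In the $\rm U(1)\otimes U(1)'$ model used for the resummation, the exact MM--photon coupling never exceeds the bare one. The results are upper bounds: they restrict what searches can exclude, and do not supply new mass limits.
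\end{abstract}

\maketitle

\section{Introduction}

The ATLAS and MoEDAL experiments quote lower limits of a few TeV on the mass $M$ of magnetic monopoles (MMs)~\cite{ATLAS,MoEDAL}. These limits come from comparing the data with tree-level Drell--Yan (DY) and photon-fusion (PF) cross sections~\cite{Baines}, and PF gives the stronger ones. For a magnetic charge $g=n\gd$, with $\gd=2\pi/e$ and $\alpha=e^2/4\pi$, the expansion parameter of such calculations is
\be
\alpha_g=\frac{g^2}{4\pi}=\frac{n^2}{4\alpha}\simeq34.26\,n^2\,.
\ee
The limits therefore depend on how the exact cross sections are related to the tree-level ones.

Alexandre, Mavromatos, Mitsou and Musumeci~\cite{AMMM} addressed this question with a one-loop Dyson--Schwinger resummation of the spin-$1/2$ model of Ref.~\cite{AM}. They found an ultraviolet (UV) fixed point, and concluded that the tree-level DY and PF cross sections, and the box diagram for light-by-light scattering, hold there unchanged (see also the review~\cite{Mitsou}). They noted that higher orders might alter this, and left spins 0 and 1 for future work.

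Partial-wave unitarity has long suggested caution. It limits DY production, which has a single partial wave, to $n\lesssim3$~\cite{Kalbfleisch,Yang}, and it has been used against the box diagram~\cite{Gamberg}. Most recently, Javaid \emph{et al.}~\cite{Javaid} found that the tree-level PF amplitude violates it at every velocity, and inferred that higher orders may change the cross section by large factors in either direction. Unitarity alone cannot decide the direction. Infinitely many partial waves contribute to PF, and the sum of their unitarity limits diverges.

Here we bound that sum, using causality and crossing symmetry to tie all the higher waves to a single one. The result, Eq.~\eqref{main}, and its extension to hadron collisions, Eq.~\eqref{pp}, involve no expansion or truncation in $g$.

The method has several antecedents. Crossing sum rules, or null constraints, were developed in Refs.~\cite{CHVD,TWZ}, and for photons in Refs.~\cite{HMRV1,HMRV2}. The one we need is known, and was recently applied to two-photon meson widths~\cite{HLT}. Combining such constraints with the unitarity limit gives absolute bounds on Wilson coefficients~\cite{CHVD,EGG}. For massive scalars, averaged total cross sections were bounded by Sinha and Zahed~\cite{SZ}, using a null constraint, and in Ref.~\cite{CGG}; averaged inelastic ones were bounded by Martin and Roy~\cite{MR}. To our knowledge, the explicit ceilings on inelastic two-photon processes, the control of photon rescattering within them, and their consequences for MMs are new.

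The article is organized as follows. Section~\ref{sec:model} derives exact properties of the model of Refs.~\cite{AM,AMMM}. Section~\ref{sec:pf} contains the model-independent bound on PF, and Section~\ref{sec:delta} controls the one parameter on which it depends. Section~\ref{sec:coll} gives the consequences for collider searches, and Section~\ref{sec:concl} our conclusions. Appendix~\ref{app:null} proves the crossing constraint in the form needed at strong coupling. Appendices~\ref{app:sums} and~\ref{app:tree} contain the partial-wave sums and the tree-level integrals.

\section{The two-potential model beyond the one-loop resummation}\label{sec:model}

The model of Refs.~\cite{AM,AMMM} couples a fermionic MM $\chi$ and a matter fermion $\psi$ to two independent gauge fields,
\be\label{lag}
\mathcal L=-\tfrac14F_A^2-\tfrac14F_B^2+\bar\psi\,(i\slashed\partial+q_e\slashed A-m)\,\psi+\bar\chi\,(i\slashed\partial+e_A\slashed A+e_B\slashed B-M_{\rm bare})\,\chi\,,
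\ee
with $q_e$ and $e_A$ small and $e_B$ large. In Ref.~\cite{AMMM} the wave-function renormalization of $\chi$ tends to $Z^\star\simeq7/(9\varepsilon)$, where $\varepsilon\ll1$ specifies a boundary condition. The MM--photon vertex is then taken to be $Z^\star e_A$ and is equated with $g$. We first test this identification, treating $\psi$ as a probe, at lowest order in $q_e$.

\subsection{The physical MM--photon coupling}

As for any pair of massless Abelian fields~\cite{Holdom}, we may rotate the basis:
\be
C=A\sin\varphi_0+B\cos\varphi_0\,,\qquad C_\perp=A\cos\varphi_0-B\sin\varphi_0\,,\qquad \sin\varphi_0=\frac{e_A}{e_C}\,,\qquad e_C^2=e_A^2+e_B^2\,.
\ee
The MM sector is exactly QED for $\chi$ and $C$, with coupling $e_C$, together with a \emph{free} field $C_\perp$.\footnote{The $A$--$B$ mixing that this implies is set to zero in Ref.~\cite{AM} by appeal to Furry's theorem. The mixing graph has two insertions of $\bar\chi\gamma^\mu\chi$, so that theorem does not remove it.} We assume a gauge-invariant regularization and a massless $C$, and use two standard facts~\cite{IZ}. By the K\"all\'en--Lehmann representation, the $C$ propagator has a pole of residue $0<Z_3\le1$ and a positive continuum of total weight $1-Z_3$. By the Ward identity, the physical charge of $\chi$ is $e_C\sqrt{Z_3}$.

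The photon emitted by ordinary matter is the one-particle state created by $A=C\sin\varphi_0+C_\perp\cos\varphi_0$. After normalization it is
\be\label{photon}
|\gamma\rangle=\sin\varphi\,|C\rangle+\cos\varphi\,|C_\perp\rangle\,,\qquad
\sin^2\varphi=\frac{Z_3\sin^2\varphi_0}{\cos^2\varphi_0+Z_3\sin^2\varphi_0}\le\sin^2\varphi_0\,.
\ee
Its coupling to the MM therefore satisfies, for every $e_B$,
\be\label{gphys}
|g_{\rm phys}|=e_C\sqrt{Z_3}\,|\sin\varphi|\le|e_A|\,.
\ee
A small $e_A$ cannot be dressed into a Dirac charge.

The origin of the disagreement is easily located. In Ref.~\cite{AMMM}, $Z^\star$ drops out of the vertex when $\chi$ is canonically normalized, and is then reinstated on the grounds that the action is gauge fixed. However, the Ward identity holds in every linear covariant gauge, and the external-leg factors cancel $Z^\star$ in each of them. Indeed $Z^\star$ depends on the gauge parameter $\lambda$. For $e_B\gg e_A$ the fixed-point relations of Ref.~\cite{AMMM} read $Z^\star=e_B^2\ell/(8\pi^2\lambda)$ and $1/\varepsilon=3e_B^2\ell/[8\pi^2(1+4\lambda/3)]$, with a common logarithm $\ell$. They give $Z^\star=(3+4\lambda)/(9\lambda\varepsilon)$.

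\subsection{An exact sum rule for Drell--Yan production}

Throughout, $s$ is the squared energy of the subprocess, and
\be
s_0=4M^2\,,\qquad z=s_0/s\,,\qquad\beta=\sqrt{1-z}\,.
\ee
Let $\rho(s)$ be the continuum spectral density of $A$, divided by the residue of its pole. For a massless fermion of charge $Q_fe$ with $N_f$ colors, the inclusive cross section for annihilation into the MM sector is
\be\label{dy}
\sigma_{\rm DY}=\frac{4\pi^2\alpha Q_f^2}{N_f}\,\rho(s)\,,\qquad
\rho_{\rm tree}=\frac{\alpha_g\,v_S}{3\pi s}\,,\qquad v_{1/2}=\frac{\beta(3-\beta^2)}{2}\,,\quad v_0=\frac{\beta^3}{4}\,,
\ee
where $S$ is the MM spin. Only $C$ has a continuum, so
\be\label{dysum}
\int ds\,\rho(s)=\frac{(1-Z_3)\sin^2\varphi_0}{\cos^2\varphi_0+Z_3\sin^2\varphi_0}\le\frac{e_A^2}{e_B^2}\,.
\ee
Since $v_{1/2}/z\ge3\beta/2$, the interval $s_0<s<2s_0$ alone contributes at least $\alpha_g/(6\sqrt2\,\pi)>1.28\,n^2$ to the integral of $\rho_{\rm tree}$. Tree-level DY production is thus impossible in this model whenever $|e_A|\le|e_B|$. For the benchmark $e_A=e$, $e_B=g$ of Ref.~\cite{AMMM}, it exceeds the sum rule by more than $6\times10^3\,n^4$.

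These statements concern only the Lagrangian \eqref{lag}. We turn now to theories in which the photon really does couple to the MM with strength $g$.

\section{Photon fusion to all orders in the magnetic charge}\label{sec:pf}

\subsection{The light-by-light amplitude and its basic features}\label{sec:features}

We consider the theory of photons and MMs, including any bound states or heavier particles that it contains. Standard Model (SM) charges serve only as sources of the incoming photons, and gravity is neglected. The PF subprocess is defined in the same way in Refs.~\cite{Baines,AMMM}. Let $\sigma(s)$ be the unpolarized cross section for $\gamma\gamma$ to produce \emph{any} state containing MMs, with any amount of radiation. It vanishes below $s_0$.

We shall need only the elastic amplitudes $\mathcal M_0$, for helicities $++\to++$, and $\mathcal M_2$, for $+-\to+-$. These have no external MMs and hence no Dirac strings. The amplitudes with reversed helicities are equal to them by CPT and Bose symmetry, so P and CP need not be conserved. We make three assumptions.

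\begin{description}
\item[Unitarity] In the physical region the amplitudes have the partial-wave expansions
\be\label{pw}
\mathcal M_h(s,t)=16\pi\sum_J m_i\,a_i(s)\,d^J_{hh}(\theta)\,,\qquad i=(h,J)\,,
\ee
where $1+2{\rm i}\,a_i$ is a diagonal element of a unitary $S$-matrix. For $h=0$, $J=0,2,4,\dots$ and $m_i=2(2J+1)$. For $h=2$, $J=2,3,4,\dots$ and $m_i=2J+1$.

\item[Causality and crossing] One has $\mathcal M_2=u^2f(s,t)$ and $\mathcal M_0=s^2f(u,t)$, with $s+t+u=0$ and $f$ symmetric. At fixed small $t\le0$, $f$ is analytic off the real $s$ axis, obeys $f(s^*,t)=f(s,t)^*$, and tends to zero uniformly as $|s|\to\infty$.

\item[Low-energy behavior] When $|s|$ and $|u|$ are of order $\tau\to0$, and $|t|\lesssim\tau$,
\be\label{low}
f(s,t)=g_2+g_3\,u+\mathcal O(\tau^2\ln\tau)\,,
\ee
with real constants $g_2$ and $g_3$ of arbitrary size.
\end{description}

Equation~\eqref{low} is the general form when the photon is the only massless particle, with photon loops included~\cite{Haring}. The condition at infinity says that the amplitudes grow more slowly than $s^2$. For massless particles, this and the analyticity are standard assumptions and not theorems~\cite{HMRV1,Haring}. We do not assume weak coupling at the scale $M$.

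Write $x_i={\rm Im}\,a_i\in[0,1]$. The probability that wave $i$ ends in a state containing MMs is at most $1-|1+2{\rm i}\,a_i|^2\le4x_i(1-x_i)$. Averaging over helicities gives
\be\label{unit}
s\,\sigma(s)\le8\pi\sum_i m_i\,x_i(1-x_i)\,.
\ee
Crossing symmetry supplies the second ingredient,
\be\label{null}
\sum_i m_i\nu_i\int_0^\infty\frac{ds}{s^4}\,x_i(s)\le0\,,\qquad
\nu_i=\begin{cases}J(J+1)\,,&h=0\,,\\ J(J+1)-7\,,&h=2\,.\end{cases}
\ee
At weak coupling this is the lowest photon null constraint, and holds as an equality (see Ref.~\cite{HLT} and references therein). In Appendix~\ref{app:null} we prove the inequality from the three assumptions, retaining the massless two-photon cuts. The lowest waves are
\be\label{waves}
\begin{array}{c|cccccc}
(h,J)&(2,2)&(0,0)&(2,3)&(0,2)&(2,4)&(0,4)\\\hline
m_i&5&2&7&10&9&18\\
\nu_i&-1&0&5&6&13&20
\end{array}
\ee
Only the \emph{tensor wave} $T=(2,2)$ has negative $\nu_i$.

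We define a normalized average above threshold, and the corresponding measure of tensor absorption below it:
\be\label{defs}
\av{X}=3s_0^3\int_{s_0}^\infty\frac{ds}{s^4}\,X=3\int_0^1dz\,z^2X\,,\qquad
\delta=3s_0^3\int_0^{s_0}\frac{ds}{s^4}\,x_T(s)\,.
\ee
The parameter $\delta$ is finite by Eq.~\eqref{low}. All other sub-threshold terms in Eq.~\eqref{null} are non-negative, so we may drop them:
\be\label{null2}
\sum_i m_i\nu_i\av{x_i}\le5\delta\,.
\ee
In particular $\sum_{\nu_i>0}m_i\nu_i\av{x_i}\le5(1+\delta)$. The unitarity limit on the tensor wave thus controls the whole infinite tower.

\subsection{The ceiling on the cross section}

Let $(y)_+=\max(y,0)$. For $x\ge0$ and any $\mu$, completing the square gives
\be\label{square}
x(1-x)\le\tfrac14(1-\mu\nu)_+^2+\mu\nu x\,.
\ee
Choose $\mu=1/6$. The first term then vanishes for all but the first three waves in \eqref{waves}, and
\be
\frac14\sum_im_i\Big(1-\frac{\nu_i}{6}\Big)_+^2=\frac14\Big(5\cdot\frac{49}{36}+2+\frac{7}{36}\Big)=\frac94\,.
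\ee
We insert Eq.~\eqref{square} in Eq.~\eqref{unit}, take the average and apply Eq.~\eqref{null2}. This yields our main result,
\be\label{main}
\boxed{\ \av{s\,\sigma}\le\pi\Big(18+\frac{20}{3}\,\delta\Big)\ }
\ee
The charge, spin and magnetic moment of the MM have not entered.

The constant 18 is the best that Eqs.~\eqref{unit} and \eqref{null2} allow. At $\delta=0$, the constant values $x_i=7/12$, $1/2$, $1/12$ in the first three waves, with zero in all others, satisfy Eq.~\eqref{null2} and make the right-hand side of Eq.~\eqref{unit} equal to $18\pi$. We do not claim that a complete $S$-matrix attains this value.

The tree-level averages, for the minimal couplings of Ref.~\cite{Baines} (gyromagnetic ratio 2), are computed in Appendix~\ref{app:tree}:
\be\label{treeav}
\av{s\,\sigma_{\rm tree}}=\pi\alpha_g^2\,c_S\,,\qquad c_0=\frac{16}{25}\,,\qquad c_{1/2}=\frac{224}{75}\,,\qquad c_1=\frac{688}{25}\,.
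\ee
For spin $1/2$, the ratio of the exact to the tree-level result therefore obeys
\be\label{K}
K\equiv\frac{\av{s\,\sigma}}{\av{s\,\sigma_{\rm tree}}}\le\frac{675+250\,\delta}{112\,\alpha_g^2}<\frac{1+10\delta/27}{194\,n^4}\,.
\ee
For spins 0 and 1, the number 194 is replaced by 41 and 1790. The fixed-point theory of Ref.~\cite{AMMM} has $K=1$. It also has $\delta=0$, since its light-by-light amplitude is the box diagram, whose absorptive part begins at $s_0$. It is therefore incompatible with Eq.~\eqref{K}.

In the model \eqref{lag} the ceiling is lower still. By Eq.~\eqref{photon}, $\sigma$ equals $\sin^4\varphi$ times the cross section for two $C$ quanta. Applying Eq.~\eqref{main} to the latter, with $\delta$ referring to $CC$ scattering, multiplies the bound by $(e_A/e_C)^4$.

\subsection{Virtual MMs and the box diagram}

Indirect searches~\cite{MitsouMusumeci} rely on the coefficients of the four-photon operators, one of which is $g_2$. The forward dispersion relation, Eq.~\eqref{d1} with $\tau\to0$, reads $g_2=16\sum_im_i\int_0^\infty ds\,x_i/s^3$. Let $g_2^>$ be the part coming from $s>s_0$, which for the box diagram is all of $g_2$. Then
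\be
G\equiv M^4g_2^>=\sum_im_i\int_0^1dz\,z\,x_i\,.
\ee
For any $\mu>0$, Eq.~\eqref{null2} and $0\le x_i\le1$ give
\be
G\le\frac{5\mu\delta}{3}+\sum_im_i\int_0^1dz\,(z-\mu\nu_iz^2)_+
\le\frac72+\frac{5\mu}{3}(1+\delta)+\frac1{6\mu^2}\sum_{\nu_i>0}\frac{m_i}{\nu_i^2}\,.
\ee
The last sum is less than $3/4$ (Appendix~\ref{app:sums}). Taking $\mu=\frac12(1+\delta)^{-1/3}$, we obtain
\be\label{G}
G\le\frac72+\frac43\,(1+\delta)^{2/3}\,.
\ee
At $\delta=0$ this is $G\le29/6$. The spin-$1/2$ box gives $G=11\alpha_g^2/45$, which is larger by a factor exceeding $59\,n^4$.

\section{Elementary vs.\ composite monopoles and absorption below threshold}\label{sec:delta}

In an exact theory $\delta$ does not vanish, because photons scatter elastically below threshold. This suggests a possible runaway: strong production generates a large $g_2$, which generates a large $\delta$, which in turn permits strong production. We now show that this cannot happen, and then determine what would be needed to evade the ceiling.

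\subsection{Photon rescattering}

At low energy $\mathcal M_2\simeq g_2u^2=g_2s^2d^2_{22}$. Hence $a_T\simeq g_2s^2/(80\pi)$, and elastic unitarity gives $x_T\simeq|a_T|^2$. For an elementary MM with no lighter structure in the two-photon channel, $g_2$ comes mainly from $s>s_0$. We make this notion precise by the condition
\be\label{elem}
x_T(s)\le\left(2\cdot\frac{g_2^>\,s^2}{80\pi}\right)^2\qquad\text{for }s<s_0\,.
\ee
It allows the tensor amplitude to be twice the Euler--Heisenberg term generated by the states above threshold. It is an additional hypothesis, but it places no restriction on the size of $g_2^>$.

Set $b=2G/(5\pi)$, so that $x_T\le\min\{1,\,b^2(s/s_0)^4\}$ below threshold. Suppose that $b\ge1$. Splitting the integral for $\delta$ at $s=s_0/\sqrt b$ gives $\delta\le3b^{3/2}+(b^{3/2}-1)$. Equation~\eqref{G} then implies
\be
\frac{5\pi}{2}\,b\le\frac72+\frac{4^{5/3}}{3}\,b<6.9\,b\,,
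\ee
which is false, since $5\pi/2>7.8$. Therefore $b<1$, and $\delta\le3b^2<3$. Under condition \eqref{elem} the ceiling thus has no free parameter:
\be\label{closed}
\boxed{\ \av{s\,\sigma}<38\pi\,,\qquad K<\frac{1}{92\,n^4}\quad\text{for spin }1/2\ }
\ee

\subsection{Monopolium and composite MMs}

Bound states may violate condition \eqref{elem}. Only those of spin two enter $\delta$ directly. A narrow one, of mass $m_R$ and helicity-two diphoton width $\Gamma_{\gamma\gamma}$, has $\int ds\,x_T=\pi m_R\Gamma_{\gamma\gamma}$ and contributes $3\pi(2M/m_R)^6\,\Gamma_{\gamma\gamma}/m_R$.

We can allow for an arbitrary spectrum above some mass $m_*\le2M$. The derivation of $\delta<3$ did not use the fact that $s_0$ is a threshold. It therefore applies with $s_0$ replaced by $m_*^2$ throughout, provided that condition \eqref{elem} holds with this replacement. Using $x_T\le1$ between $m_*^2$ and $s_0$, we find
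\be\label{mstar}
1+\delta<4\,(2M/m_*)^6\,.
\ee
For large $\delta$ the following bound is stronger than Eq.~\eqref{main}. It is the case $w=1$ of Eq.~\eqref{weighted} below:
\be\label{sqrt}
\av{s\,\sigma}\le\pi\Big[9+8\sqrt{10(1+\delta)/3}\,\Big]\,.
\ee
Even if binding removes half the energy of the pair, so that $m_*=M$, Eqs.~\eqref{mstar} and \eqref{sqrt} give $\av{s\,\sigma}<243\pi$. For spin $1/2$ this means $K<1/(14\,n^4)$.

Conversely, Eqs.~\eqref{treeav} and \eqref{sqrt} show that $K\ge1$ for spin $1/2$ requires
\be\label{need}
1+\delta>5.7\times10^4\,n^8\,.
\ee
This uses only the three assumptions of Section~\ref{sec:features}. In terms of Eq.~\eqref{mstar}, it means $m_*<0.41\,M/n^{4/3}$. A tree-level rate is thus possible only if the two-photon channel has structure well below the mass of a \emph{single} MM. The effective theories used in the searches contain no such structure.

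Solitonic MMs do have light constituents, with masses of order $\alpha M$. For them $\delta$ is very large and our bounds are weak. Their production is expected to be suppressed for a different reason~\cite{DN}.

\section{Consequences for collider searches}\label{sec:coll}

\subsection{Photon fusion with an arbitrary luminosity}

A collider weights $\sigma(s)$ differently from Eq.~\eqref{defs}. To allow for any weight $w(s)\ge0$, we use the inequality
\be\label{Phi}
\Phi(\mu)\equiv\sum_im_i\max_{0\le x\le1}\big[x(1-x)-\mu\nu_ix\big]\le\frac98+\frac1{6\mu}+5\mu\,,\qquad\mu>0\,,
\ee
proved in Appendix~\ref{app:sums}. Setting $\mu=\kappa/w(s)$, with $\kappa>0$ constant, gives
\be
w\sum_im_ix_i(1-x_i)\le\frac{9w}{8}+\frac{w^2}{6\kappa}+5\kappa+\kappa\sum_im_i\nu_ix_i\,.
\ee
This also holds where $w=0$, because $x_T\le1$. We average, apply Eqs.~\eqref{unit} and \eqref{null2}, and minimize over $\kappa$:
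\be\label{weighted}
\av{w\,s\,\sigma}\le9\pi\av{w}+8\pi\sqrt{\tfrac{10}{3}(1+\delta)\av{w^2}}\,.
\ee

Write the collider cross section as $\sigma_{\rm PF}=\int(ds/s)\,L(s)\,\sigma(s)$, where $L$ is the two-photon luminosity per unit $\ln s$. The choice $w=(s/s_0)^2L$ gives
\be\label{pp}
\boxed{\ \sigma_{\rm PF}\le9\pi\int_{s_0}^\infty\frac{ds}{s^2}\,L(s)+\frac{8\pi}{3}\left[\frac{10(1+\delta)}{s_0^3}\int_{s_0}^\infty ds\,L(s)^2\right]^{1/2}\ }
\ee
For a given $\delta$, a search can exclude a mass $M$ through PF only if its cross-section limit lies below the right-hand side.

As an illustration, take $L\propto s^{1-p}$, that is $w=z^{p-3}$. Equation~\eqref{weighted} becomes
\be\label{Cp}
\av{z^{p-3}s\,\sigma}\le\pi\,\mathcal C(p)\,,\qquad\mathcal C(p)=\frac{27}{p}+8\sqrt{\frac{10(1+\delta)}{2p-3}}\,,\qquad p>\frac32\,.
\ee
The tree-level value is $\pi\alpha_g^2c_S(p)$, with $c_S(p)$ given in Eq.~\eqref{cp}. Table~\ref{tab} shows that the excess remains large over a wide range of slopes.

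\begin{table}[ht]
\caption{Lower bounds on $\sigma_{\rm PF}^{\rm tree}/(n^4\sigma_{\rm PF})$ for a luminosity $L\propto s^{1-p}$, rounded down. The row $p=3$ uses Eq.~\eqref{main}, and the others use Eq.~\eqref{Cp}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$p$&spin 0, $\delta=0$&spin $1/2$, $\delta=0$&spin 1, $\delta=0$&spin $1/2$, $\delta=3$\\\hline
2&32&177&2030&107\\
3&41&194&1790&92\\
6&24&85&716&51\\
10&18&53&456&31
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds apply equally to high-electric-charge objects, for which a similar resummation has been reported to enhance production~\cite{HECO}. At $\delta=0$, the tree-level average already exceeds Eq.~\eqref{main} for charges of at least $19e$ (spin $1/2$) or $27e$ (spin 0).

\subsection{Drell--Yan production}

The earlier unitarity bounds on DY production~\cite{Kalbfleisch,Yang,Javaid} treat one initial flavor at a time. They can be sharpened, because the same photon couples to every charged fermion. We assume only what defines the DY mechanism: the amplitude is $Q_f$ times the fermion current, contracted with a flavor-independent MM-sector current. The latter is arbitrary. SM masses are neglected in comparison with $2M$.

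Fix $J=J_z=1$. Each flavor has two orthonormal color-singlet states, one for each helicity configuration, that couple to the photon. Up to phases, their amplitudes into MM states are $\sqrt{N_f}\,Q_f$ times one common vector, whose squared norm we call $P$. A suitable normalized superposition of all these states therefore produces MMs with probability $2RP$, where $R=\sum_fN_fQ_f^2=8$. Hence $P\le1/(2R)$.

The cross section is $12\pi/s$ times the probability $N_fQ_f^2P$, multiplied by $1/2$ for the helicity average and $1/N_f^2$ for the color average. Comparing with Eq.~\eqref{dy}, we find at every energy
\be\label{dybound}
\sigma_{\rm DY}\le\frac{3\pi Q_f^2}{8N_f\,s}\,,\qquad
\frac{\sigma_{\rm DY}}{\sigma_{\rm DY}^{\rm tree}}\le\frac{9}{8\,n^2\,v_S}\,.
\ee
This is stronger than the one-flavor bound by a factor $R/(N_fQ_f^2)$, which is 6 for up quarks and 8 for leptons. For spin $1/2$, the tree-level formula violates it for all $n\ge2$ once $\beta\ge0.19$. The case $n=1$ satisfies Eq.~\eqref{dybound}, although Eq.~\eqref{dysum} excludes it in the model \eqref{lag}.

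\section{Conclusions and Outlook}\label{sec:concl}

We have bounded MM production to all orders in the magnetic charge and for any spin. Under the assumptions of Section~\ref{sec:features}, the PF cross section obeys Eqs.~\eqref{main} and \eqref{pp}. For an elementary MM, in the sense of Eq.~\eqref{elem}, higher orders must \emph{reduce} the energy-averaged cross section, by at least $92\,n^4$ for spin $1/2$. The only alternative is the large sub-threshold absorption of Eq.~\eqref{need}. This answers the question about higher orders left open in Refs.~\cite{AMMM,Javaid}.

The justification of tree-level rates proposed in Ref.~\cite{AMMM} does not survive, either in its own model or as a statement about elementary MMs. The PF mass limits, and the constraints on $e_A$, $e_B$ and the cutoff deduced from them, should be read as benchmarks. The measured cross-section limits are unaffected, and so are the mass limits based on the Schwinger mechanism~\cite{Schwinger}.

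Our results have two limitations. First, they give no lower bound on production, and a mass limit would require one. The true rate may lie far below the ceiling. Second, as in the calculations we compare with, loops of light SM charges are omitted from the PF subprocess. Since $eg$ is not small, including them is a separate problem. Further null constraints may lower the constants, and could also restrict the angular distributions that determine detector acceptances.

\section*{Data and Code Availability}

No data or code were used. All numbers are evaluations of the closed formulas in the text.

\appendix

\section{The crossing inequality in the presence of massless cuts}\label{app:null}

The usual derivation of null constraints assumes a gap and differentiates the partial-wave series at $t=0$. Here the cuts reach the origin. We avoid them with small arcs, as in Refs.~\cite{Arcs,Haring}, and use the series only at physical angles.

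Let $A_h={\rm Im}\,\mathcal M_h$ and fix $t=-\tau$. On the upper edge of the real axis, ${\rm Im}f=A_2(s,t)/u^2$ for $s>\tau$, and ${\rm Im}f=-A_0(u,t)/u^2$ for $u>\tau$. Apply Cauchy's theorem to $f/(s-\tau/2)$ in the upper half plane, outside the semicircle $|s-\tau/2|=3\tau/2$. The arc at infinity does not contribute. On the small arc, $|s|$ and $|u|$ lie between $\tau$ and $2\tau$, so Eq.~\eqref{low} applies. Taking the imaginary part gives
\be\label{d0}
\int_{2\tau}^\infty\frac{ds}{s-\tau/2}\left[\frac{A_2(s,-\tau)}{(s-\tau)^2}+\frac{A_0(s,-\tau)}{s^2}\right]=\pi\Big(g_2+\frac{g_3\tau}{2}\Big)+\mathcal O(\tau^2\ln\tau)\,.
\ee
The same argument at $t=0$, for $f/s$ and $f/s^2$ outside $|s|=2\tau$, gives
\begin{align}
\int_{2\tau}^\infty\frac{ds}{s^3}\,\big[A_2(s,0)+A_0(s,0)\big]&=\pi g_2+\mathcal O(\tau^2\ln\tau)\,,\label{d1}\\
\int_{2\tau}^\infty\frac{ds}{s^4}\,\big[A_2(s,0)-A_0(s,0)\big]&=-\pi g_3+\mathcal O(\tau\ln\tau)\,.\label{d2}
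\end{align}
The integrand of Eq.~\eqref{d1} is a sum of non-negative terms, and $|d^J_{hh}|\le1$. All the sums and integrals therefore converge absolutely.

Both $g_2$ and $g_3$ cancel in the combination $[\eqref{d1}-\eqref{d0}]/\tau-\frac12\eqref{d2}$. Inserting Eq.~\eqref{pw}, we obtain
\be\label{comb}
\sum_im_i\int_{2\tau}^\infty\frac{ds}{s^4}\,x_i(s)\,k_i(\tau/s)=\mathcal O(\tau\ln\tau)\,.
\ee
With $r=\tau/s=\sin^2(\theta/2)\in(0,1/2]$, the kernels are
\be
k_{(0,J)}=\frac1r\left[1-\frac{d^J_{00}}{1-r/2}\right]+\frac12\,,\qquad
k_{(2,J)}=\frac1r\left[1-\frac{d^J_{22}}{(1-r/2)(1-r)^2}\right]-\frac12\,.
\ee
We need three facts.
\begin{enumerate}
\item Since $d^J_{hh}=1-[J(J+1)-h^2]\,r+\mathcal O(r^2)$, each $k_i(r)$ tends to $\nu_i$ as $r\to0$.
\item The function $[(1-r/2)^{-1}(1-r)^{-2}-1]/r$ has positive Taylor coefficients and equals $26/3$ at $r=1/2$. With $|d^J_{hh}|\le1$, this gives $k_i>-10$ for all $i$ and $r$.
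\item The measure $\sum_im_ix_i\,ds/s^4$ on $(0,\infty)$ is finite. At large $s$ this follows from Eq.~\eqref{d1}. At small $s$ it follows from $A_h(s,0)=\mathcal O(s^4\ln s)$, which is a consequence of Eq.~\eqref{low}.
\end{enumerate}
Fatou's lemma, applied to the non-negative functions $10+k_i(\tau/s)\,\Theta(s-2\tau)$, now shows that the left-hand side of Eq.~\eqref{null} is at most the limit of Eq.~\eqref{comb} as $\tau\to0$. That limit is zero, which proves Eq.~\eqref{null}.

\section{Sums over partial waves}\label{app:sums}

Assign to each wave the interval $[\nu_i-m_i/2,\ \nu_i+m_i/2]$. For $h=2$ and $J\ge3$ this is $[J^2-\frac{15}{2},\,(J+1)^2-\frac{15}{2}]$, and these intervals tile $[\frac32,\infty)$. For $h=0$ and even $J\ge2$ it is $[J^2-J-1,\,J^2+3J+1]$, and these tile $[1,\infty)$. For a convex function $H$, the product $m_iH(\nu_i)$ is at most the integral of $H$ over the interval.

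Take first $H=1/\nu^2$, and keep the waves with $J\le4$ explicitly. The remaining intervals start at $35/2$ and at 29, so
\be
\sum_{\nu_i>0}\frac{m_i}{\nu_i^2}\le\frac7{25}+\frac{10}{36}+\frac9{169}+\frac{18}{400}+\frac2{35}+\frac1{29}<\frac34\,.
\ee
Take next $H=(1-\mu\nu)_+^2/4$, and use $(1-y)_+^3\le1-3y+3y^2$ for $y\ge0$. By Eq.~\eqref{square}, the waves with $\nu_i>0$ contribute to $\Phi$ at most
\be
\frac{(1-3\mu/2)_+^3+(1-\mu)_+^3}{12\mu}\le\frac1{6\mu}-\frac58+\frac{13\mu}{16}\,.
\ee
The wave $(0,0)$ contributes $1/2$. For $\mu\le1$ the tensor wave contributes $5(1+\mu)^2/4\le5/4+15\mu/4$. The total is at most $9/8+1/(6\mu)+73\mu/16$, which implies Eq.~\eqref{Phi}. For $\mu\ge1$ the maximum lies at $x=1$ for the tensor wave and at $x=0$ for all $\nu_i>0$. Then $\Phi=1/2+5\mu$, and Eq.~\eqref{Phi} holds again.

\section{Tree-level moments and two checks}\label{app:tree}

Let $c=\cos\theta$, $\xi=\beta c$, $D=1-\xi^2$ and $F=z/D$. The standard cross sections for $\gamma\gamma$ to produce a pair of scalars, Dirac fermions or $W$-like vectors, with $\alpha\to\alpha_g$, can be written as
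\begin{gather}
s\,\sigma_{\rm tree}=\pi\alpha_g^2\,\beta\int_{-1}^1dc\;W_S\,,\nonumber\\
W_0=F^2+(1-F)^2\,,\qquad W_{1/2}=\frac4D-2W_0\,,\qquad W_1=\frac{32}{D^2}-\frac{16}{D}+3W_0\,.
\end{gather}
Since $\beta\,dc=d\xi$, and $|\xi|\le\beta$ is equivalent to $z\le D$, we have
\be\label{change}
\int_0^1dz\,z^{p-1}\beta\int_{-1}^1dc\;(\cdots)=\int_{-1}^1d\xi\,D^p\int_0^1dF\,F^{p-1}\,(\cdots)\,.
\ee
Define $I_p=\int_{-1}^1D^p\,d\xi$, so that $I_0=2$ and $I_p=2p\,I_{p-1}/(2p+1)$. The moments $\av{z^{p-3}s\,\sigma_{\rm tree}}=\pi\alpha_g^2c_S(p)$ are then
\be\label{cp}
c_0(p)=\frac{3(p^2+p+2)\,I_p}{p(p+1)(p+2)}\,,\quad
c_{1/2}(p)=\frac{12I_{p-1}}{p}-2c_0(p)\,,\quad
c_1(p)=\frac{96I_{p-2}-48I_{p-1}}{p}+3c_0(p)\,.
\ee
With $I_1=4/3$, $I_2=16/15$ and $I_3=32/35$, the case $p=3$ gives Eq.~\eqref{treeav}.

The first check concerns the normalization. By the optical theorem, Eq.~\eqref{d1} gives $g_2=\alpha_g^2c_S(2)/(24M^4)$ at lowest order. With $c_{1/2}(2)=88/15$ this is $11\alpha_g^2/(45M^4)$, the Euler--Heisenberg value~\cite{HMRV1}.

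The second check concerns the weights $\nu_i$. In weakly coupled scalar QED the production amplitudes are proportional to $F$ for $h=0$ and to $1-F$ for $h=2$. On them $J(J+1)$ acts as $-\partial_c(1-c^2)\partial_c+h^2/(1-c^2)$. Hence $\sum_im_i\nu_ix_i$ is proportional to $\beta\int dc\,\mathcal N$, where
\be
\mathcal N=2(1-c^2)(\partial_cF)^2+\Big(\frac{4}{1-c^2}-7\Big)(1-F)^2
=\frac{\xi^2}{D}(1-F)(8F^2+4)-3(1-F)^2\,.
\ee
The second form uses $\beta^2(1-c^2)=D(1-F)$. Integrating with Eq.~\eqref{change} at $p=3$ gives
\be
\frac35\,(I_2-I_3)-\frac{I_3}{10}=\frac{16}{175}-\frac{16}{175}=0\,.
\ee
Scalar QED therefore saturates Eq.~\eqref{null} at lowest order, as it should.

\end{document}
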